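# The Cuntz semigroup and the Hausdorffized algebraic $K_1$ group do not classify $AH$ algebras of stable rank one with the ideal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Jiang and Li classified the $AH$ algebras with the ideal property and no dimension growth by an invariant $Inv$ built from total $K$-theory, traces and Hausdorffized algebraic $K_1$ groups. We show that the dimension hypothesis cannot be dropped, even in stable rank one and even if the Cuntz semigroup is added to the invariant. We construct unital $AH$ algebras $A(t)$ of stable rank one with the ideal property, indexed by sequences $t$, whose dimension–rank ratio is as small as we please. They all have the same $Inv$, the same Cuntz semigroups $Cu(A(t)\otimes C(Y))$ for every compact metrizable $Y$, and the same $\mathcal Z$-stabilization. Nevertheless $A(t)\cong A(t')$ if and only if $t_n-t'_n\to0$. Hence no Borel invariant with values in countable structures supplies the missing information. We also give two embeddings of a Bunce–Deddens algebra into a simple $AH$ algebra of stable rank one which agree on $KK$, traces, $Cu$ and Hausdorffized algebraic $K_1$, but are not approximately unitarily equivalent.

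## §1. Introduction

An $AH$ algebra is an inductive limit of finite direct sums of algebras $PM_R(C(X))P$, where $X$ is a compact metric space and $P$ is a projection. We call $\dim X/\operatorname{rank}P$ the *dimension–rank ratio* of such a block. A $C^*$-algebra has the *ideal property* if every closed two-sided ideal is generated by its projections.

Suppose that the dimensions of the spaces are bounded. Then the algebras of real rank zero are classified by ordered total $K$-theory ([Ell], [DG]), and the simple ones by the Elliott invariant ([EGL]). Gong, Jiang and Li showed in [GJL1] that these data do not suffice for the ideal property. One must add the groups $U(pAp)/\overline{DU(pAp)}$, which carry the determinants of unitaries, together with the maps between them. They proved in [GJL2] that the resulting invariant $Inv(A)$ is complete.

When the dimensions are unbounded, a different obstruction appears. Building on Villadsen's construction [V], Toms [To] found simple $AH$ algebras of stable rank one that have the same Elliott invariant but different Cuntz semigroups. On the positive side, the Cuntz semigroup classifies homomorphisms from many one-dimensional algebras into *arbitrary* algebras of stable rank one ([CE], [Rb]). It and its numerical invariants are also the main tools in the study of Villadsen algebras ([ELN], [HP], [CT]). Cantier has investigated how to combine it with determinants ([C1], [C2]).

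The natural candidate for extending [GJL2] to stable rank one with arbitrary dimension growth is therefore the pair $(Inv, Cu)$. The purpose of this paper is to show that this pair fails, and to measure the failure.

**Theorem 1.1.** *Let $\kappa=2^{-s}$, where $s\in\mathbb N$. There are unital $AH$ algebras $A(t)$, for $t=(t_n)\in[0,\kappa]^{\mathbb N}$, with the following properties.*

1. *Each $A(t)$ has stable rank one and the ideal property, and is a limit of blocks of dimension–rank ratio at most $2\kappa$.*
2. *$Inv(A(t))\cong Inv(A(t'))$ for all $t,t'$. The same holds for the finer invariant $Inv'$ of [GJL1].*
3. *$Cu(A(t)\otimes C(Y))\cong Cu(A(t')\otimes C(Y))$ for all $t,t'$ and all compact metrizable $Y$, naturally in $Y$.*
4. *$A(t)\otimes\mathcal Z\cong A(t')\otimes\mathcal Z$ for all $t,t'$. The same holds with $\mathcal Z$ replaced by any unital, simple, separable, nuclear, infinite-dimensional $C^*$-algebra.*
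5. *$A(t)$ and $A(t')$ are isomorphic if and only if they are stably isomorphic, and this happens if and only if $t_n-t'_n\to0$.*

All the $A(t)$ have the same simple quotients, and the isomorphisms in (2) and (3) induce the identity on each of them. In this sense they are compatible with one another.

By (5), the algebras with this one value of $(Inv,Cu)$ cannot be classified by countable structures. This differs from the non-classifiability of simple $AI$ algebras in [FTT], where the complexity comes from varying the trace simplex.

The underlying phenomenon already occurs for maps between simple algebras.

**Theorem 1.2.** *Let $Q$ be the Bunce–Deddens algebra of type $2^\infty$. There are a unital simple $AH$ algebra $V$ of stable rank one and unital embeddings $\psi_0,\psi_1:Q\to V$ which agree on $KK$, on traces, on $Cu$ and on $U/\overline{DU}$, but which are not approximately unitarily equivalent, even after composing one of them with an automorphism of $V$.*

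Thus the classification of embeddings in [CGSTW] does not extend from $\mathcal Z$-stable codomains to codomains of stable rank one by adding the Cuntz semigroup.

The idea is as follows. Take a unitary whose eigenvalues are evenly spaced around the circle. Rotate a vector bundle in one direction and its complement in the other. The determinant does not change, since it sees only ranks. The Cuntz classes of spectral arcs hardly change, since each eigenvalue moves to the place of another. But a nontrivial $K$-class has been carried past every point of the circle, and its Chern classes prevent a gap from being opened in the spectrum.

Several ingredients come from earlier work. The design of the examples is that of [GJL1]: circle algebras feed a sequence of simple summands, which are labelled by primes. The Euler class argument and the simple summands are Villadsen's [V]. Topological lower bounds for the exponential rank go back to Phillips [Ph], and Lemma 2.4 is Berg's technique [Be]. The main new step is Theorem 2.7, an asymptotically exact computation of a distance that neither determinants nor Cuntz classes control.

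Our results are negative. We do not obtain a complete invariant for all $AH$ algebras of stable rank one with the ideal property. The algebras $A(t)$ are not simple, so they do not decide whether $Cu$ and $K$-theory classify the simple ones.

In Section 2 we define the distinguishing invariant and compute it. In Section 3 we prove Theorem 1.1, and in Section 4 we prove Theorem 1.2.

## §2. The invariant

**2.1.** For a unital $C^*$-algebra $B$, let $CU(B)=\overline{DU(B)}$ be the closure of the commutator subgroup of $U(B)$. Following [GJL1, 2.33 and 2.37], $Inv'(A)$ consists of
$$(\underline K(A),\underline K(A)^+,\Sigma A),\qquad \{AffT(pAp)\}_{[p]\in\Sigma A},\qquad \{U(pAp)/CU(pAp)\}_{[p]\in\Sigma A}.$$
The last groups carry their quotient metrics. Isomorphisms must respect the Bockstein operations, the maps induced by inclusions of corners, and the natural maps between the three parts. The invariant $Inv(A)$ uses certain quotients of the last groups, and an isomorphism of $Inv'$ induces one of $Inv$.

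We write $a\precsim b$ for Cuntz subequivalence. We often use the fact that $\|a-b\|<\delta$ implies $(a-\varepsilon-\delta)_+\precsim(b-\varepsilon)_+$.

**2.2.** We need three known facts about unitaries.

(a) If $h=h^*\in B$ is annihilated by every trace, then $e^{ih}$ lies in the closure of the commutator subgroup of $U_0(B)$ [Thm, Lemma 3.1]. Moreover, $h\mapsto e^{ih}CU(B)$ is additive, by the Trotter formula.

(b) Suppose that $B$ has stable rank one and that $K_0(B)$ is generated by projections in $B$. Then there is a natural exact sequence
$$0\to AffT(B)/\overline{\rho K_0(B)}\to U(B)/CU(B)\to K_1(B)\to0,$$
and the metric on the middle group is determined by the quotient norm on the first. See [NT] and [GJL1, 2.15, 2.23 and 2.25]; here $U(B)/U_0(B)\cong K_1(B)$ by [Rf].

(c) Let $B$ be unital, separable, simple and $\mathcal Z$-stable, and suppose that its tensor product with the universal UHF algebra has tracial rank at most one. Then every element of the closed commutator subgroup of $U_0(B)$ is a norm limit of unitaries $e^{ih}$ with $\|h\|\le2\pi$ [Lin2].

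**Definition 2.3.** For $u\in U(B)$, put
$$g(u)=\inf\{\|u-v\|:\ v\in U(B),\ \operatorname{Sp}(v)\ne\mathbb T\}.$$

Clearly $|g(u)-g(u')|\le\|u-u'\|$ and $g(u^*)=g(u)$, and $g$ is preserved by isomorphisms. Our algebras will be distinguished by the values of $g$ on the images of one unitary in their simple quotients.

For $w\in U(B)$ and $l\ge2$, put
$$S_l(w)=\sum_{j=0}^{l-2}e_{j+1,j}\otimes1+e_{0,l-1}\otimes w\in M_l\otimes B.$$
Let $S_l\in M_l$ be the cyclic shift, so that $S_l(1)=S_l\otimes1$. A unitary in $M_l\otimes B$ is *diagonal* if it commutes with all the $e_{jj}\otimes1$.

**Lemma 2.4.** *(a) For $v\in U(B)$, the unitaries $S_l\otimes v$ and $S_l(v^l)$ are conjugate by a diagonal unitary.*

*(b) If $w$ and $w'$ are joined by a path of length at most $L$ in $U(B)$, then $\|dS_l(w)d^*-S_l(w')\|\le L/l$ for some diagonal unitary $d$.*

*Proof.* Conjugating $S_l(w)$ by $d=\operatorname{diag}(d_0,\dots,d_{l-1})$ produces the entries $d_{j+1}d_j^*$ and the corner entry $d_0wd_{l-1}^*$. For (a), take $w=v^l$ and $d_j=v^j$. For (b), choose unitaries $d_0=1,d_1,\dots,d_l=w'^*w$ with $\|d_{j+1}-d_j\|\le L/l$, and note that $wd_l^*=w'$. ∎

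The next lemma turns a gap in the spectrum of a unitary into a gap for a self-adjoint matrix, with no loss in the constant.

**Lemma 2.5.** *Let $Y$ be a compact metric space, let $H,T\in C(Y,M_R)$ be self-adjoint, and let $\lambda\in\mathbb R$. Suppose that $e^{i\lambda}\notin\operatorname{Sp}(e^{iH}e^{iT})$. Then for all large $M$ there is an invertible self-adjoint $F\in C(Y,M_{(2M+1)R})$ such that*
$$\Big\|F-\bigoplus_{a=-M}^{M}(2\pi a+H-\lambda)\Big\|\le\|T\|.$$

*Proof.* Let $D=i\,d/dx$ on $L^2([0,1],\mathbb C^R)$, with periodic boundary conditions. It is self-adjoint and has compact resolvent. Its eigenvalues are the numbers $2\pi a$, $a\in\mathbb Z$, each with eigenspace $\mathbb C^R$.

For $y\in Y$, let $K(y)$ be multiplication by the function
$$x\mapsto H(y)-\lambda+e^{ixH(y)}T(y)e^{-ixH(y)}.$$
The solutions of $i\xi'+K(y)\xi=0$ are
$$\xi(x)=e^{-ix\lambda}e^{ixH(y)}e^{ixT(y)}\xi(0).$$
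By hypothesis, no nonzero solution is periodic. Hence $D+K(y)$ is injective.

Let $P_M$ be the spectral projection of $D$ for $[-2\pi M,2\pi M]$. Let $F_M(y)$ be the compression of $D+K(y)$ to its range. Then $F_M$ is continuous, self-adjoint and satisfies the stated inequality.

Suppose that $F_M(y_M)\xi_M=0$ for infinitely many $M$, with unit vectors $\xi_M$. The vectors $D\xi_M=-P_MK(y_M)\xi_M$ are bounded. Along a subsequence, therefore, $y_M\to y$ and $\xi_M\to\xi$ in norm. Then $D\xi_M\to-K(y)\xi$. Since $D$ is closed, $(D+K(y))\xi=0$, which is a contradiction. So $F_M$ is invertible for all large $M$. ∎

**2.6.** Fix $r\in\mathbb N$, a prime $p$, and $0<\beta<1$. Let
$$X=\{x\in M_{2r}:\ x=x^*,\ \|x\|\le1,\ \operatorname{Tr}x=0\}.$$
This is a compact convex set of dimension $4r^2-1$.

Choose integers $c_j\geq2$ such that each $c_j+1$ is a power of $p$ and $\prod_jc_j/(c_j+1)\ge\beta$. Put $N_1=m_1=1$, $N_{j+1}=c_jN_j$ and $m_{j+1}=(c_j+1)m_j$. Thus $N_j/m_j\ge\beta$ for all $j$. Define
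$$W_j=M_{2rm_j}(C(X^{N_j})),$$
with connecting maps
$$W_j\to W_{j+1},\qquad f\mapsto\operatorname{diag}(f\circ\pi_1,\dots,f\circ\pi_{c_j},f(x_j)).$$
Here the $\pi_i:(X^{N_j})^{c_j}\to X^{N_j}$ are the coordinate projections. The points $x_j\in X^{N_j}$ are chosen so that, for each $i$, the coordinate images in $X^{N_i}$ of the points $x_j$, $j\ge i$, are dense.

The limit $W=W(r,p,\beta)$ is a Villadsen algebra. It is simple and has stable rank one ([V], [EHT]). Since the spaces are contractible, $K_1(W)=0$, and $K_0(W)\cong\mathbb Z[1/p]$ with the usual order.

Let $k\in W_1\subset W$ be the function $k(x)=x$. It is a self-adjoint contraction annihilated by every trace.

**Theorem 2.7.** *Let $l\ge\max(r,2)$ and $0\le t\le r/l$. Put $u_t=S_l\otimes e^{itk}\in M_l\otimes W$. Then*
$$2\sin\Big(\tfrac12\max\{\beta t-2\pi/l,\,0\}\Big)\ \le\ g(u_t)\ \le\ 2\sin(t/2).$$

*Proof.* The upper bound holds because $u_0$ has finite spectrum and $\|u_t-u_0\|\le2\sin(t/2)$.

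For the lower bound, let $v$ be a unitary with $e^{i\lambda}\notin\operatorname{Sp}(v)$ and $\|u_t-v\|<2\sin(\eta/2)$, where $0<\eta\le\pi$. We must show that $\eta\ge\beta t-2\pi/l$.

Both conditions on $v$ are open, so we may assume that $v\in M_l\otimes W_j$ for some $j$. Write $N=N_j$, $m=m_j$ and $Y=X^N$. In $W_j$ we have
$$k(y_1,\dots,y_N)=\operatorname{diag}(y_1,\dots,y_N,k_0),$$
where $k_0$ is a constant matrix of size $2r(m-N)$.

*Step 1: passing to self-adjoint matrices.* Diagonalizing $S_l$, we get $u_t=e^{iH}$ with $H=\bigoplus_{b=0}^{l-1}(2\pi b/l+tk)$. Also $v=u_te^{iT}$ with $\|T\|<\eta$. By Lemma 2.5 there is an invertible self-adjoint matrix function $F$ on $Y$ such that $\|F-\widetilde H\|<\eta$, where
$$\widetilde H=\bigoplus_{b=-Ml}^{Ml+l-1}(\mu_b+tk),\qquad \mu_b=2\pi b/l-\lambda.$$
We take $M$ so large that every $\mu_b$, $b\in\mathbb Z$, with $|\mu_b|\le\eta+t$ occurs in this sum.

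Let $P_+$ and $P_-$ be the positive and negative spectral bundles of $F$. They are trivial, because $Y$ is contractible.

*Step 2: restricting to a product of Grassmannians.* Embed the Grassmannian $G$ of $r$-planes in $\mathbb C^{2r}$ into $X$ by sending a projection $q$ to $2q-1$. Put $Z=G^N\subset Y$. Let $\zeta$ be the direct sum over the $N$ coordinates of the tautological bundle $\gamma$, and let $\zeta^\perp$ be the corresponding sum of the complement $\gamma^\perp$. Both have rank $rN$, and $\zeta\oplus\zeta^\perp$ is trivial.

Over $Z$, the function $k$ equals $1$ on $\zeta$, equals $-1$ on $\zeta^\perp$, and equals $k_0$ on a trivial bundle. So $\widetilde H$ has constant eigenvalues on $Z$. Let $E_+$, $E_0$ and $E_-$ be its spectral bundles for $[\eta,\infty)$, $(-\eta,\eta)$ and $(-\infty,-\eta]$.

The matrix $F$ is positive definite on $E_+$ and negative definite on $E_-$. Hence the orthogonal projections $E_\pm\to P_\pm|_Z$ are injective on each fibre. There are therefore bundles $C_\pm$ over $Z$ with
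$$P_\pm|_Z\cong E_\pm\oplus C_\pm,\qquad \operatorname{rank}C_++\operatorname{rank}C_-=\operatorname{rank}E_0.$$
Each of the $2rm$ eigenvalues of $k$ contributes at most $\eta l/\pi+1$ to the rank of $E_0$. Thus
$$\operatorname{rank}C_++\operatorname{rank}C_-\le2rm\,(\eta l/\pi+1).\tag{2.A}$$

*Step 3: Chern classes.* The bundle $E_+$ is a sum of copies of $\zeta$, copies of $\zeta^\perp$, and a trivial bundle. The number of copies of $\zeta$ exceeds the number of copies of $\zeta^\perp$ by
$$L_+=\#\{b:\ \eta-t\le\mu_b<\eta+t\}.$$
Since $P_+$ is trivial, $C_+$ is stably isomorphic to $(\zeta^\perp)^{\oplus L_+}$, up to trivial summands. In the same way, $C_-$ is stably isomorphic to $\zeta^{\oplus L_-}$, up to trivial summands, where
$$L_-=\#\{b:\ -\eta-t<\mu_b\le-\eta+t\}.$$
Both intervals are half open and have length $2t$. Hence
$$tl/\pi-1\le L_\pm\le\lceil tl/\pi\rceil\le r.$$

By Pieri's formula, each of $c_r(\gamma)^r$ and $c_r(\gamma^\perp)^r$ generates the top cohomology group of $G$. So $c_r(\gamma)^L$ and $c_r(\gamma^\perp)^L$ are nonzero in rational cohomology for $0\le L\le r$. By the Whitney and Künneth formulas, the Chern class of $C_\pm$ in degree $L_\pm rN$ is nonzero. Therefore $\operatorname{rank}C_\pm\ge L_\pm rN$.

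Combining this with (2.A) gives
$$2rN\,(tl/\pi-1)\le2rm\,(\eta l/\pi+1).$$
Since $\beta\le N/m\le1$, it follows that $\eta\ge\beta t-2\pi/l$. ∎

The obstruction disappears after tensoring with $\mathcal Z$.

**Lemma 2.8.** *With $u_t$ as above, there is a diagonal unitary $d\in M_l\otimes(W\otimes\mathcal Z)$ such that $\|d(u_t\otimes1)d^*-u_0\otimes1\|\le7/l$.*

*Proof.* The tensor product of $W\otimes\mathcal Z$ with the universal UHF algebra is a unital simple $AH$ algebra of very slow dimension growth. It has tracial rank at most one by [G] and [Lin1]. By 2.2(a) and 2.2(c), the unitary $e^{iltk}\otimes1$ is joined to $1$ by a path of length less than $7$. Now apply both parts of Lemma 2.4. ∎

## §3. The counter example

**3.1.** For $l$ a power of $2$, let $Q(l)=C(\mathbb Z/l)\rtimes\mathbb Z\cong M_l(C(\mathbb T))$, where $\mathbb Z$ acts by translation. Let $z$ be the implementing unitary. The closure of the union of the $Q(l)$ is the Bunce–Deddens algebra $Q$.

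It is a simple $\mathcal Z$-stable $A\mathbb T$ algebra of real rank zero, with a unique trace. We have $K_0(Q)=\mathbb Z[1/2]$ and $K_1(Q)=\mathbb Z[z]$. Every element of $Cu(Q)$ is the supremum of an increasing sequence of classes of projections.

The formulas $z\mapsto z^*$ and $f(j)\mapsto f(-j)$ define an automorphism of $Q$, the flip. By Elliott's uniqueness theorem [Ell], automorphisms of $Q$ that agree on $K_*$ are approximately unitarily equivalent. So every automorphism is approximately unitarily equivalent to the identity or to the flip.

**3.2.** Fix $\kappa=2^{-s}$. For $n\ge1$, put
$$r_n=2^n,\qquad l_n=2^{n+s},\qquad \beta_n=1-2^{-n},$$
and let $p_n$ be the $n$-th odd prime. Define
$$V_n=M_{l_n}\otimes W(r_n,p_n,\beta_n),\qquad Q_n=Q(l_n),\qquad V_\infty=Q.$$
Let $k_n$ be the element $k$ of 2.6 for the $n$-th algebra.

For $t\in[0,\kappa]^{\mathbb N}$, define unital homomorphisms $\phi_{n,t}:Q_n\to V_n$ by
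$$\phi_{n,t}(f)=\sum_jf(j)e_{jj}\otimes1\quad(f\in C(\mathbb Z/l_n)),\qquad \phi_{n,t}(z)=S_{l_n}\otimes e^{it_nk_n}.$$
Let $A(t)$ be the limit of the algebras $A_n=V_1\oplus\dots\oplus V_{n-1}\oplus Q_n$ under the maps
$$(v_1,\dots,v_{n-1},c)\mapsto(v_1,\dots,v_{n-1},\phi_{n,t}(c),c).$$

Since $r_n/l_n=\kappa$ and $\beta_n\to1$, Theorem 2.7 gives
$$g(\phi_{n,t}(z))-2\sin(t_n/2)\longrightarrow0.\tag{3.A}$$

**3.3.** Let $D$ be a $C^*$-algebra. We also write $\phi_{n,t}$ for $\phi_{n,t}\otimes\mathrm{id}_D$.

The algebra $A(t)\otimes D$ is the limit of the $A_n\otimes D$, and it embeds in $\prod_{n\le\infty}(V_n\otimes D)$. Its image consists of the families $a=(a_n)_{n\le\infty}$ such that, for every $\varepsilon>0$, there are $m$ and $c\in Q_m\otimes D$ with
$$\|a_\infty-c\|<\varepsilon,\qquad\limsup_n\|a_n-\phi_{n,t}(c)\|<\varepsilon.$$
In particular, the map $a\mapsto a_\infty$ is onto, finitely many coordinates $a_n$ with $n<\infty$ may be changed at will, and
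$$\limsup_n\|a_n\|\le\|a_\infty\|.\tag{3.B}$$
Let $1_{\ge m}\in A(t)$ be the central projection whose coordinates are $1$ for $m\le n\le\infty$ and $0$ otherwise.

**Proposition 3.4.** *The algebra $A(t)$ satisfies Theorem 1.1(1). Moreover, $A(t)\otimes\mathcal Z$ has stable rank one.*

*Proof.* The image of $\phi_{n,t}$ lies in the first building block of $V_n$. So $A(t)$ is also the limit of the algebras obtained from $A_m$ by replacing each $V_n$ with its $(m-n)$-th block. The blocks of $V_n$ have dimension–rank ratio at most
$$\frac{4r_n^2N_j}{2r_nl_nm_j}\le2\kappa,$$
and $Q_n$ has ratio $1/l_n\le\kappa$. Each $A_n$ has stable rank one, and hence so does $A(t)$.

By (3.B), the kernel of $a\mapsto a_\infty$ is $\bigoplus_nV_n$. An ideal contained in this kernel is a sum of some of the $V_n$. Any other ideal contains an element $a$ with $a_\infty=1$, since $Q$ is simple. By (3.B), it then contains some $1_{\ge m}$. So every ideal is generated by central projections.

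The algebras $V_n\otimes\mathcal Z$, $n\le\infty$, have stable rank one by [Rø]. Given $a\in A(t)\otimes\mathcal Z$, perturb it so that $a_\infty$ is invertible. By (3.B), some tail of $a$ is then invertible. It remains to perturb finitely many coordinates. ∎

**Proposition 3.5.** *Let $D$ be a unital separable $C^*$-algebra such that $V_n\otimes D$ is $\mathcal Z$-stable for all $n<\infty$. Then there are unitaries $v_n\in V_n\otimes D$ such that*
$$\Theta(a)=\big((v_na_nv_n^*)_{n<\infty},\,a_\infty\big)$$
*defines an isomorphism $A(t)\otimes D\to A(0)\otimes D$.*

*Proof.* Let $d_n\in V_n\otimes\mathcal Z$ be given by Lemma 2.8. Regarded as an element of $V_n\otimes D\otimes\mathcal Z$, it commutes with $D$ and with the diagonal projections of $M_{l_n}$.

Let $(b_j)$ be a dense sequence in $D$. By [TW, Theorem 2.2], there is an isomorphism $\theta_n:V_n\otimes D\otimes\mathcal Z\to V_n\otimes D$ such that $\|\theta_n(x\otimes1)-x\|<1/n$ when $x$ is $\phi_{n,t}(z)$, $\phi_{n,0}(z)$, a diagonal projection of $M_{l_n}$, or one of $b_1,\dots,b_n$. Put $v_n=\theta_n(d_n)$. Then
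$$\|v_n\phi_{n,t}(c)v_n^*-\phi_{n,0}(c)\|\to0$$
for $c$ in a generating set of $Q_m\otimes D$, and hence for all $c\in Q_m\otimes D$. The conclusion follows from the description in 3.3. ∎

The hypothesis holds for $D=\mathcal Z$. Fu [Fu, Theorem A] proved that the tensor product of two simple, separable, nuclear, non-elementary $C^*$-algebras is $\mathcal Z$-stable if one of them has stable rank one. So the hypothesis holds for every $D$ in Theorem 1.1(4), and that assertion follows. This is our only use of [Fu].

**Proposition 3.6.** *$Inv'(A(t))\cong Inv'(A(0))$.*

*Proof.* The maps $\phi_{n,t}$ and $\phi_{n,0}$ are homotopic. Hence the identity maps of the $A_n$ induce an isomorphism $\alpha$ of scaled ordered total $K$-theory, compatible with the Bockstein operations. It induces the identity on each $\underline K(V_n)$, $n\le\infty$.

The map $\underline K(A(t))\to\prod_{n\le\infty}\underline K(V_n)$ is injective. Indeed, a class that vanishes in $\underline K(Q)$ is represented in some $\underline K(A_m)$ with last coordinate zero.

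Let $\Theta$ be the isomorphism of Proposition 3.5 for $D=\mathcal Z$. It also induces the identity on the $K$-theory of every coordinate. Since $\mathbb C\to\mathcal Z$ is a $KK$-equivalence, it follows that $\Theta$ induces $\alpha$.

Let $p\in A(t)$ and $\bar p\in A(0)$ be projections with $\alpha[p]=[\bar p]$. By stable rank one, $\Theta(p\otimes1)$ is unitarily equivalent to $\bar p\otimes1$. We obtain an isomorphism
$$pA(t)p\otimes\mathcal Z\to\bar pA(0)\bar p\otimes\mathcal Z,\tag{3.C}$$
which is unique up to an inner automorphism.

Let $B$ be either of the corners $pA(t)p$ and $\bar pA(0)\bar p$. Vector bundles on our building blocks are trivial, so $K_0(B)$ is generated by projections in $B$. The inclusion $B\to B\otimes\mathcal Z$ induces isomorphisms on $K_*$ and on $AffT$. Both algebras have stable rank one. By 2.2(b) and the five lemma, the inclusion also induces an isometric isomorphism on $U/CU$.

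Thus (3.C) gives the required maps on $AffT$ and on $U/CU$. They commute with the natural maps between the parts of the invariant, since they are induced by homomorphisms. If $p\le q$ and $\bar p\le\bar q$, then one unitary serves for both pairs, by cancellation applied to $p$ and $q-p$. So the maps also commute with inclusions of corners. ∎

**3.7.** We use the following consequence of Tikuisis's computation of $Cu(C(\Omega,B))$ for unital, simple, $\mathcal Z$-stable $ASH$ algebras $B$ [Ti, Theorem 1.1].

Let $\Omega$ be compact and metrizable, and let $a,b\in C(\Omega,Q\otimes\mathcal K)_+$. Suppose that $[a(\omega)]=[b(\omega)]$ for all $\omega$. On a compact set where this class is equal to the class of a fixed projection, the support projections of $a$ and $b$ are continuous. If they are Murray–von Neumann equivalent over every such set, then $[a]=[b]$.

In 3.8 and 3.9, let $Y$ be compact and metrizable, and put $D=C(Y)\otimes\mathcal K$.

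**Lemma 3.8.** *Let $c\in(Q_m\otimes D)_+$ and $\varepsilon>0$. For all large $n$,*
$$(\phi_{n,t}(c)-\varepsilon)_+\precsim\phi_{n,0}(c)\qquad\text{and}\qquad(\phi_{n,0}(c)-\varepsilon)_+\precsim\phi_{n,t}(c).$$

*Proof.* Let $\sigma_x$ be the automorphism of $Q$ that fixes each $C(\mathbb Z/l)$ and sends $z$ to $e^{ix}z$. It preserves each $Q_n$. It is homotopic to the identity, so it fixes the classes of projections and hence, by 3.1, all of $Cu(Q)$.

Put $I=[-1,1]$. Define $a,b\in C(I\times Y,Q_m\otimes\mathcal K)$ by
$$a(x,y)=\sigma_x(c(y)),\qquad b(x,y)=c(y).$$
In $Q\otimes\mathcal K$ these have the same class at each point. A compact set as in 3.7 is contained in $I\times Y_0$, where $Y_0$ is a compact set on which $[c(y)]$ is the class of a fixed projection. Over $I\times Y_0$, the two support projections are homotopic, by scaling $x$. Hence $[a]=[b]$ in $Cu(C(I\times Y,Q))$.

Approximating the elements that implement this equivalence, we find that
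$$(a-\varepsilon)_+\precsim b\qquad\text{and}\qquad(b-\varepsilon)_+\precsim a$$
hold in $C(I)\otimes Q_n\otimes D$ for all large $n$.

The image of $\phi_{n,0}$ lies in $M_{l_n}\otimes1$. So $f\otimes e\mapsto\phi_{n,0}(e)(1\otimes f(t_nk_n))$ defines a homomorphism $C(I)\otimes Q_n\to V_n$. After tensoring with $\mathrm{id}_D$, it sends $a$ to $\phi_{n,t}(c)$ and $b$ to $\phi_{n,0}(c)$. ∎

**Proposition 3.9.** *The map $Cu(A(t)\otimes C(Y))\to\prod_{n\le\infty}Cu(V_n\otimes C(Y))$ is an order embedding, and its image does not depend on $t$.*

*Proof.* Let $a,b\in(A(t)\otimes D)_+$ satisfy $a_n\precsim b_n$ for all $n\le\infty$, and let $\varepsilon>0$. Choose $x\in A(t)\otimes D$ with $\|x_\infty^*b_\infty x_\infty-a_\infty\|<\varepsilon$. By (3.B), the same inequality holds at all large $n$. Changing the other coordinates of $x$, we get $\|x^*bx-a\|\le\varepsilon$. Hence $a\precsim b$.

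Now let $(t',t'')$ be either $(t,0)$ or $(0,t)$. Let $a\in(A(t')\otimes D)_+$ and $\varepsilon>0$. We claim that there is $b\in(A(t'')\otimes D)_+$ with
$$(a_n-\varepsilon)_+\precsim b_n\precsim a_n\qquad(n\le\infty).\tag{3.D}$$

Put $\delta=\varepsilon/4$, and choose $c\in(Q_m\otimes D)_+$ with $\|c-a_\infty\|<\delta$. For large $n$ we have $\|\phi_{n,t'}(c)-a_n\|<\delta$. Applying Lemma 3.8 to $(c-2\delta)_+$ and to $(c-\delta)_+$, we obtain, for large $n$,
$$(a_n-4\delta)_+\precsim\phi_{n,t'}((c-3\delta)_+)\precsim\phi_{n,t''}((c-2\delta)_+)\precsim\phi_{n,t'}((c-\delta)_+)\precsim a_n.$$
Take $b_n$ to be the middle term for these $n$, take $b_\infty=(c-2\delta)_+$, and take $b_n=a_n$ for the remaining $n$. This proves the claim.

Apply (3.D) to $(a-2^{-j})_+$ with $\varepsilon=2^{-j}$, obtaining elements $b^{(j)}$. Their classes increase in each coordinate. By the first paragraph, they increase in $Cu(A(t'')\otimes C(Y))$. The coordinate maps preserve suprema, so the supremum of the $[b^{(j)}]$ has coordinates $[a_n]$. Thus the two images coincide. ∎

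The resulting isomorphisms are the identity in each coordinate, and so they are natural in $Y$. This proves Theorem 1.1(3).

**3.10.** We now prove Theorem 1.1(5). If $t_n-t'_n\to0$, then $\|\phi_{n,t}(c)-\phi_{n,t'}(c)\|\to0$ for every $c\in Q_m$. By 3.3, $A(t)$ and $A(t')$ are then the same subalgebra of $\prod_{n\le\infty}V_n$.

Conversely, let $\Psi:A(t)\otimes\mathcal K\to A(t')\otimes\mathcal K$ be an isomorphism. The minimal nonzero ideals are the $V_n\otimes\mathcal K$, $n<\infty$, and their $K_0$ groups $\mathbb Z[1/p_n]$ are pairwise non-isomorphic. So $\Psi$ preserves each of them, and it induces an automorphism of the quotient $Q\otimes\mathcal K$.

On $K_0(V_n)$, the map $\Psi$ is multiplication by a power $q_n$ of $p_n$. On $K_0(Q)$, it is multiplication by a power $q_\infty$ of $2$. The projection $\Psi(1\otimes e_{11})$ is equivalent to a projection in some $A_m\otimes\mathcal K$. Comparing traces gives $q_n=q_\infty$ for $n\ge m$. Since $p_n$ is odd, these numbers are all $1$.

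By cancellation and the injectivity noted in 3.6, the projection $\Psi(1_{\ge m}\otimes e_{11})$ is equivalent to $1_{\ge m}\otimes e_{11}$. We obtain an isomorphism
$$1_{\ge m}A(t)\to1_{\ge m}A(t'),$$
given by automorphisms $\Psi_n$ of $V_n$ for $m\le n\le\infty$.

Let $\varepsilon>0$. By 3.1, there are a sign and a unitary $v$ in some $Q_j$ such that $\|\Psi_\infty(z)-vz^{\pm1}v^*\|<\varepsilon$. The family with coordinates $\phi_{n,t}(z)$ and $z$ belongs to $A(t)$. So (3.B), applied in $A(t')$, gives
$$\|\Psi_n(\phi_{n,t}(z))-\phi_{n,t'}(v)\,\phi_{n,t'}(z)^{\pm1}\,\phi_{n,t'}(v)^*\|<\varepsilon$$
for large $n$. By the properties listed after 2.3,
$$|g(\phi_{n,t}(z))-g(\phi_{n,t'}(z))|<\varepsilon$$
for these $n$. Since $\varepsilon$ is arbitrary, (3.A) yields $\sin(t_n/2)-\sin(t'_n/2)\to0$. Hence $t_n-t'_n\to0$. This completes the proof of Theorem 1.1. ∎

**Corollary 3.11.** *There is no Borel assignment of countable structures $\mathfrak M(t)$ to the points of $[0,\kappa]^{\mathbb N}$ such that $A(t)\cong A(t')$ if and only if $\mathfrak M(t)\cong\mathfrak M(t')$.*

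*Proof.* The translation action of $c_0$ on $\mathbb R^{\mathbb N}$ is turbulent, so its orbit equivalence relation has no classification of this kind [Hj]. Put $f_j(x)=\kappa\min\{1,\max\{0,x-j\}\}$ for $j\in\mathbb Z$. The continuous map $(x_n)\mapsto(f_j(x_n))_{n,j}$ reduces that relation to equivalence modulo $c_0$ on $[0,\kappa]^{\mathbb N\times\mathbb Z}$. Now enumerate $\mathbb N\times\mathbb Z$ and apply Theorem 1.1(5). ∎

## §4. Homomorphisms into a simple algebra

The maps $\phi_{n,t}$ are defined only on $Q_n$. We now use stable rank one to correct such a map to a homomorphism defined on all of $Q$.

**Lemma 4.1.** *Let $B$ be unital of stable rank one, and let $w\in U(M_2(B))$. There is $w'\in U(B)$ such that $S_2(w')$ is congruent to $w$ modulo $CU(M_2(B))$ and is joined to $w$ by a path of length less than $7$.*

*Proof.* Replace $w_{11}$ by a nearby invertible element, and normalize the resulting first column. This gives an isometric column close to the original one, with invertible top entry. Two close isometries differ by a unitary close to $1$. So there is a self-adjoint $h$ with $\|h\|<1/10$ such that $\tilde w=we^{ih}$ has invertible $(1,1)$ entry.

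The off-diagonal entries of $\tilde w$ then have norm less than $1$, so $\tilde w_{22}$ is invertible too. Let $a$ and $b$ be the unitary parts of $\tilde w_{11}$ and $\tilde w_{22}$. The unitary $y=\operatorname{diag}(a,b)^*\tilde w$ has positive invertible diagonal entries. The unitarity relations therefore force
$$y=\begin{pmatrix}(1-xx^*)^{1/2}&x\\-x^*&(1-x^*x)^{1/2}\end{pmatrix}$$
for some $x\in B$. Hence $y=e^{iT}$ with $\|T\|\le\pi/2$. Conjugation by $\operatorname{diag}(1,-1)$ sends $T$ to $-T$, so $y\in CU(M_2(B))$ by 2.2(a).

Put $h'=h_{11}+h_{22}$ and $w'=-ab\,e^{-ih'}$, and let $R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Then
$$w=\operatorname{diag}(a,a^*)\operatorname{diag}(1,ab)\,y\,e^{-ih},\qquad S_2(w')=R\operatorname{diag}(1,ab)\operatorname{diag}(1,e^{-ih'}).$$
The factors $\operatorname{diag}(a,a^*)$, $y$ and $R$ lie in $CU(M_2(B))$. They are joined to $1$ by paths of lengths at most $\pi$, $\pi/2$ and $\pi/2$. The unitaries $e^{-ih}$ and $\operatorname{diag}(1,e^{-ih'})$ are congruent by 2.2(a), and they contribute at most $3/10$ to the length. Since $2\pi+3/10<7$, the lemma follows. ∎

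**Proposition 4.2.** *Let $B$ be a unital $C^*$-algebra of stable rank one that contains $M_{2^\infty}$ unitally. Let $l\geq2$ be a power of $2$, and let $w\in U(B)$. There is a unital embedding $\psi:Q\to M_l\otimes B$ such that $\|\psi(z)-S_l(w)\|\le14/l$ and $\psi(z)\equiv S_l(w)$ modulo $CU(M_l\otimes B)$.*

*Proof.* Write $B=B_0$ and $B_i=M_2\otimes B_{i+1}$. Each $B_i$ is isomorphic to a corner of $B$, and so has stable rank one. Starting with $w_0=w$, choose $w_{i+1}\in U(B_{i+1})$ from $w_i$ by Lemma 4.1.

Put $L_i=2^il$. Identify $M_{L_i}\otimes M_2$ with $M_{L_{i+1}}$ by the relabelling $(j,\epsilon)\mapsto j+\epsilon L_i$. Then
$$S_{L_{i+1}}(w_{i+1})=S_{L_i}(S_2(w_{i+1})).$$
Let $\chi_i:Q(L_i)\to M_{L_i}\otimes B_i=M_l\otimes B$ send $C(\mathbb Z/L_i)$ to the scalar diagonal and $z$ to $S_{L_i}(w_i)$. The maps $\chi_i$ and $\chi_{i+1}$ agree on $C(\mathbb Z/L_i)$.

By Lemma 2.4(b), there is a unitary $d_i$ commuting with $\chi_i(C(\mathbb Z/L_i))$ such that
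$$\|d_i\chi_{i+1}(z)d_i^*-\chi_i(z)\|\le7/L_i.$$
The maps $\operatorname{Ad}(d_0\cdots d_{i-1})\circ\chi_i$ therefore converge pointwise on each $Q(L_j)$. Their limit is a unital homomorphism $\psi$ on $Q$, and $\|\psi(z)-S_l(w)\|\le14/l$. It is injective because $Q$ is simple.

Finally, $S_L(w)=S_L(1)\operatorname{diag}(1,\dots,1,w)$. So Lemma 4.1 shows that all the $\chi_i(z)$ have the same class modulo the closed normal subgroup $CU(M_l\otimes B)$. This is also the class of $\psi(z)$. ∎

**4.3.** We prove Theorem 1.2. Take $l=r=256$, $W=W(r,2,3/4)$ and $V=M_l\otimes W$. The constant functions in the blocks of $W$ generate a unital copy of $M_{2^\infty}$. Let $\psi_0$ and $\psi_1$ be given by Proposition 4.2 for $w=1$ and $w=e^{ilk}$, respectively.

The two maps agree on $K_0$, since they are unital and $K_0(V)$ is torsion free. Since $K_1(V)=0$ and $K_1(Q)$ is free, the UCT shows that they have the same $KK$-class. They agree on traces, since $Q$ has only one trace. They agree on $Cu$, by 3.1 and cancellation of projections in $V$.

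By 2.2(b), the group $U(Q)/CU(Q)$ is generated by the class of $z$. By 2.2(a), $e^{ilk}\in CU(W)$. Hence $\psi_0(z)\equiv\psi_1(z)$ modulo $CU(V)$, and the maps agree on $U/CU$.

On the other hand, $S_l(e^{ilk})$ is unitarily equivalent to the unitary $u_1$ of Theorem 2.7, by Lemma 2.4(a). Therefore
$$g(\psi_0(z))\le\frac{14}{256}<0.06,\qquad g(\psi_1(z))\ge2\sin\Big(\frac38-\frac{\pi}{256}\Big)-\frac{14}{256}>0.6.$$
Since $g$ is invariant under automorphisms and is $1$-Lipschitz, we get $\|\theta(\psi_0(z))-\psi_1(z)\|>1/2$ for every automorphism $\theta$ of $V$. ∎
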